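\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\C{{\mathbf C}}
\def\A{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fq{\mathfrak{q}}
\def\wb{\widetilde{b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Forms of the Strong Monodromy Conjecture]{The basic form vs. the refined forms of the Strong Monodromy Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Strong Monodromy Conjecture for the integrals $\int_{\Z_p^n}|f|_p^s$, with $f$ an integer polynomial of degree at most three, implies much more precise statements for all functions on smooth varieties. These involve twists by arbitrary characters, all $p$-adic fields of large residue characteristic, and the reduced local Bernstein-Sato polynomial, with the multiplicities of its roots. We deduce that it also implies the conjecture of Denef and Loeser on local topological zeta functions, again with multiplicities.
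\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a nonzero regular function on a smooth, irreducible variety $X$ in characteristic $0$. For a closed point $x$ with $f(x)=0$, the \emph{local Bernstein-Sato polynomial} $b_{f,x}(s)$ is the monic generator of the ideal of those $b(s)$ that satisfy
$$b(s)f^s\in{\mathcal D}_{X,x}[s]\,f^{s+1}.$$
Its roots are negative rational numbers \cite{Kas}. One of them is $-1$, and we put $\wb_{f,x}(s)=b_{f,x}(s)/(s+1)$. If $W$ is a subset of the zero locus $V(f)$, then $\wb_{f,W}$ denotes the least common multiple of the $\wb_{f,x}$ with $x\in W$. The global polynomials are $\wb_f=\wb_{f,V(f)}$ and, if $f$ is not invertible, $b_f=(s+1)\wb_f$.

By a \emph{$p$-adic field} we mean a finite extension $F$ of $\Q_p$. We write $\cO$ for its ring of integers, $\pi$ for a uniformizer, $k$ for the residue field, and $q$ for the cardinality of $k$. We put $\ac(z)=z\pi^{-\ord z}$ for $z\in F^{\times}$. If $X$ is smooth of relative dimension $n$ over $\cO$, then $X(\cO)$ carries a measure $\mu$ for which the fibers of $X(\cO)\to X(\cO/\pi^m)$ have mass $q^{-mn}$. Given a compact open subset $\Omega\subseteq X(\cO)$ and a character $\chi$ of $\cO^{\times}$, the associated Igusa zeta function is
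$$Z_{\Omega}(f,\chi;T)=\int_{\Omega}\chi(\ac f)\,T^{\ord f}\,d\mu,\qquad T=q^{-s}.$$
It is a rational function of $T$ (see \cite{Igu}). If $\Omega$ is the set $B_x$ of points that reduce to $x\in X(k)$, we denote it by $Z_x(f,\chi;T)$.

We say that a rational function $R(T)$ is \emph{dominated} by a polynomial $b(s)$ if, whenever $R(q^{-s})$ has a pole of order $m$ at $s_0$, the polynomial $b$ vanishes to order at least $m$ at ${\rm Re}(s_0)$. For fixed $q$ and $b$, such functions form a vector space. The basic form of Igusa's conjecture, which is the one considered in \cite{Mus}, reads as follows.

\begin{conj}[Strong Monodromy Conjecture]
If $f\in\Z[x_1,\ldots,x_n]$ is nonconstant, then $Z_{\Z_p^n}(f,1;T)$ is dominated by $b_f$ for all but finitely many primes $p$.
\end{conj}

We refer to \cite{Den} and \cite{Vey} for surveys. The assertion that poles give roots is known for plane curves \cite{Loe} and for hyperplane arrangements \cite{DY}, \cite{Wu}, and special classes of poles are treated in \cite{BSZ} and \cite{Est}. Several stronger versions are in use: one may twist by a character, replace $\Q$ by a number field, integrate near a point and use the local polynomial, or pass to the topological zeta function \cite{DL1}. Musta\c{t}\u{a} \cite{Mus} showed, by means of the function $\sum_if_iy_i$, that the version for ideals is a consequence of the basic one.

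Our purpose is to show that the same holds for all the versions just listed. We stress that we do not prove the conjecture itself, nor any new case of it. The results below are implications, whose starting point is the following special case of the conjecture.

\medskip
\noindent{\bf (H)} \emph{For every nonconstant $f\in\Z[x_1,\ldots,x_n]$ of degree $\leq 3$, in any number of variables, $Z_{\Z_p^n}(f,1;T)$ is dominated by $b_f$ for all $p$ in a set of primes of density one.}
\medskip

For objects defined over a number field $K$, we tacitly fix models over the ring of integers of $K$, with finitely many primes inverted.

\begin{thm}\label{thm_main}
Assume {\rm (H)}. Let $f$ be a nonzero regular function on a smooth, irreducible variety $X$ over a number field $K$, and let $W\subseteq V(f)$ be locally closed. If $p$ is large enough, then for every $p$-adic field $F\supseteq K$ and every $x\in W(k)$, the following hold:
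\begin{enumerate}
\item[i)] The function $(q-T)Z_x(f,1;T)$ is dominated by $\wb_{f,W}$.
\item[ii)] For every character $\chi\neq 1$ of $\cO^{\times}$, the function $Z_x(f,\chi;T)$ is dominated by $\wb_{f,W}$.
\end{enumerate}
\end{thm}

The bound on $p$ does not depend on $F$, $x$, or $\chi$. Since the polynomial that appears is the reduced one, the factor $s+1$ of $b_f$ accounts only for the pole $T=q$ of the untwisted function. By summing i) over $x$, we recover the conjecture. Therefore (H), the conjecture, and the conclusion of the theorem are all equivalent.

For a nonzero ideal $\fa$ on $X$, let $b_{\fa,W}$ be the least common multiple of its local Bernstein-Sato polynomials along $W$, in the sense of \cite{BMS}.

\begin{cor}\label{cor_ideal}
Assume {\rm (H)}. If $X$ is as in the theorem and $W\subseteq V(\fa)$ is locally closed, then for $p$ large enough, every $p$-adic field $F\supseteq K$, and every $x\in W(k)$, the function $\int_{B_x}T^{\ord\fa}d\mu$ is dominated by $b_{\fa,W}$.
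\end{cor}

Finally, we turn to complex varieties. Let $\varphi\colon Y\to X$ be a log resolution of $(X,f)$ that is an isomorphism over $X\smallsetminus V(f)$. We write
$${\rm div}(f\circ\varphi)=\sum_iN_iE_i,\qquad K_{Y/X}=\sum_i(\nu_i-1)E_i,\qquad E_I^{\circ}=\bigcap_{i\in I}E_i\smallsetminus\bigcup_{i\notin I}E_i.$$
The \emph{local topological zeta function} of Denef and Loeser \cite{DL1} is
$$Z_{{\rm top},x}(f;s)=\sum_I\chi_{\rm top}\big(E_I^{\circ}\cap\varphi^{-1}(x)\big)\prod_{i\in I}\frac{1}{\nu_i+N_is}.$$
They obtain it as a limit of $p$-adic zeta functions over extensions of the ground field. We show that the local conjecture for this function, with multiplicities, already follows from (H).

\begin{thm}\label{thm_top}
Assume {\rm (H)}. If $f$ is a nonzero regular function on a smooth, irreducible complex variety and $x\in V(f)$, then $b_{f,x}(s)\cdot Z_{{\rm top},x}(f;s)$ is a polynomial.
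\end{thm}

The main difficulty lies in Theorem~\ref{thm_main}ii). A character of order $e$ can be removed by adding to $f$ a term $y^e$ in a new variable. However, this replaces each root of $\wb_f$ by $e-1$ roots, and one can no longer tell which root of $\wb_f$ is responsible for a given pole. We use instead a polynomial in many variables, which carries the required character, but for which such coincidences between roots do not occur (Proposition~\ref{prop_kernel}).

In Section~2 we pass from cubic polynomials to functions on smooth varieties. The two parts of Theorem~\ref{thm_main} are proved in Sections~3 and 4, and Theorem~\ref{thm_top} in Section~5.

\section{From cubic polynomials to functions on smooth varieties}

We first list the known results that we need. The polynomial $b_{f,x}$ does not change under field extensions, over $\C$ it depends only on the analytic germ of $f$, and it is equal to $b_{f|_U}$ for all small enough Zariski neighborhoods $U$ of $x$ (see \cite{MN}).

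Suppose that $g(y)$ has an isolated singularity at $0$ and is weighted homogeneous of degree $d$, with positive weights $w_i$. If $\sigma=\sum_iw_i/d$, then the roots of $\wb_g$ are simple, and they are the numbers $-\sigma-\deg(y^{\gamma})/d$, where $y^{\gamma}$ runs over the monomials that are not in the Jacobian ideal of $g$ (see \cite{Yan}). For such $g$, Saito's Thom-Sebastiani theorem \cite[Theorem~0.8]{Sai} takes the following form, in which $m(b,c)$ stands for the multiplicity of $-c$ as a root of $b$:
\begin{equation}\label{eq_TS}
m\big(\wb_{f+g,(x,0)},c\big)=\max\big\{m(\wb_{f,x},c-c')\mid \wb_g(-c')=0\big\}.
\end{equation}

Suppose next that $X$ has dimension $n$ and that $X$, $f$, and the resolution $\varphi$ are defined over $K$. If $p$ is large enough, then for every $p$-adic field $F\supseteq K$, every $x\in X(k)$ with $f(x)=0$, and every $\chi$, we have Denef's formula
\begin{equation}\label{eq_Denef}
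Z_x(f,\chi;T)=q^{-n}\sum_{I}n_{I,\chi}(x)\prod_{i\in I}\frac{(q-1)T^{N_i}}{q^{\nu_i}-T^{N_i}}.
\end{equation}
The sum is over the nonempty $I$ such that $\chi^{N_i}=1$ for all $i\in I$. The $n_{I,\chi}(x)$ are complex numbers, and $n_{I,1}(x)$ is the number of $k$-points of $E_I^{\circ}$ lying over $x$. See \cite[\S3]{Den}; the formula is stated there for $X=\A^n$, but the proof is a computation on the residue classes of $Y$ and applies to any smooth $X$. In particular, all poles satisfy $|T|>1$.

It is convenient to express these functions by oscillatory integrals. Fix an additive character $\psi$ of $F$ that is trivial on $\cO$, but not on $\pi^{-1}\cO$, and let $d^{\times}u$ be the Haar measure of mass $1$ on $\cO^{\times}$. For $j\geq 0$, we put
$$S_{\Omega}(f,\chi;j)=\int_{\cO^{\times}}\chi^{-1}(u)\int_{\Omega}\psi(u\pi^{-j-1}f)\,d\mu\,d^{\times}u.$$
Let $M_j(f,\chi)$ be the coefficient of $T^j$ in $Z_{\Omega}(f,\chi;T)$. Suppose that $\chi\neq 1$ is trivial on $1+\pi\cO$. In this case $\int\chi^{-1}(u)\psi(uz)d^{\times}u$ vanishes unless $\ord z=-1$, when it is equal to $\chi(\ac z)$ times a nonzero constant $\lambda_{\chi}$, a normalized Gauss sum. Hence
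\begin{equation}\label{eq_twisted}
S_{\Omega}(f,\chi;j)=\lambda_{\chi}M_j(f,\chi).
\end{equation}
For $\chi=1$, the same integral is $1$, $-1/(q-1)$, or $0$, according as $\ord z\geq 0$, $\ord z=-1$, or $\ord z\leq -2$. Thus $S_{\Omega}(f,1;j)=\sum_{l>j}M_l(f,1)-M_j(f,1)/(q-1)$, that is,
\begin{equation}\label{eq_untwisted}
(q-1)(1-T)\sum_{j\geq 0}S_{\Omega}(f,1;j)T^j=(q-1)\mu(\Omega)-(q-T)Z_{\Omega}(f,1;T).
\end{equation}
The right-hand side vanishes at $T=1$. It follows that $\sum_jS_{\Omega}(f,1;j)T^j$ and $(q-T)Z_{\Omega}(f,1;T)$ have the same poles, with the same orders.

We call a $\Q$-scheme \emph{standard} if it has the form $\Spec\Q[x_1,\ldots,x_M]/(F_1,\ldots,F_r)$, with the Jacobian matrix of the $F_i$ of rank $r$ at all its points. Every point of a smooth $\Q$-variety has arbitrarily small standard neighborhoods, and a principal open subset of a standard scheme is standard. The next proof uses a variant of the function in \cite{Mus}; for the use of this device in the study of stable equivalence, see \cite{Ste}.

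\begin{prop}\label{prop_standard}
Assume {\rm (H)}. Let $U$ be standard and let $f$ be a regular function on $U$ that is nonzero on each component. Then $(p-T)Z_{U(\Z_p)}(f,1;T)$ is dominated by $\wb_f$ for all $p$ in a set of density one.
\end{prop}

\begin{proof}
We lift $f$ to a polynomial and choose $D\geq 2$ that bounds the degrees of $f$ and of the $F_i$. For every monomial $x^{\alpha}$ with $2\leq|\alpha|\leq D$, we introduce a variable $z_{\alpha}$ and one equation $z_{\alpha}=x_iz_{\alpha-e_i}$, where $\alpha_i>0$ and $z_{e_l}$ means $x_l$. This gives another standard presentation of $U$, in which $f$ and the original equations can be rewritten as polynomials of degree $\leq 1$. After clearing denominators, we may thus assume that $r\geq 1$ and that
$$G=f+\sum_{i=1}^ry_iF_i$$
is an integer polynomial of degree $\leq 3$.

A point $(x,y)$ is singular on $V(G)$ precisely when $x\in U$, $f(x)=0$, and $df+\sum_iy_idF_i=0$ at $x$. Such points correspond bijectively to the singular points of the divisor of $f|_U$. Near $x$, choose analytic coordinates of the form $(t,F_1,\ldots,F_r)$ and write $f=f_0(t)+\sum_ih_iF_i$. We get $G=f_0(t)+\sum_i(y_i+h_i)F_i$, which is the sum of $f|_U$ and a nondegenerate quadratic form in $2r$ other coordinates. By (\ref{eq_TS}), we have
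$$\wb_G(s)=\wb_{f|_U}(s+r).$$

If $\tau\in\Q_p$ has order $-j-1$, then integrating $\psi(\tau G)$ over $y\in\Z_p^r$ imposes the conditions $F_i\equiv 0$ mod $p^{j+1}$. When $U$ is smooth over $\Z_p$, Hensel's lemma therefore gives
$$S_{\Z_p^{M+r}}(G,1;j)=p^{-r(j+1)}S_{U(\Z_p)}(f,1;j).$$
Suppose that $(p-T)Z_{U(\Z_p)}(f,1;T)$ has a pole of order $m$ on the circle $|T|=p^c$, so that $c>0$. By (\ref{eq_untwisted}), the zeta function of $G$ has a pole of order $m$ on $|T|=p^{c+r}$. For $p$ in the set provided by (H), we get $m(b_G,c+r)\geq m$. Since $c+r>1$, this says that $m(\wb_{f|_U},c)\geq m$.
\end{proof}

\section{Localization and change of the ground field}

If we view a variety over a number field $L$ as a variety over $\Q$, then its zeta function at $p$ is a sum over the primes of $L$ of degree one above $p$. The next lemma separates the terms of such a sum. The underlying principle, that point counts at most primes determine a virtual Galois representation, is classical (see \cite{Ser}). We write $G_L$ for the absolute Galois group of $L$ and ${\rm Fr}_{\fq}$ for a geometric Frobenius element at $\fq$.

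\begin{lem}\label{lem_Galois}
Let $\rho$ be an integer combination of characters of continuous $\ell$-adic representations of $G_L$, each ramified at only finitely many primes. Suppose that for every extension $L'/L$ of degree $\leq 2$ and for all $p$ in a set of density one, which may depend on $L'$, we have
$$\sum_{\fq}\rho({\rm Fr}_{\fq})=0,$$
where $\fq$ runs over the primes of $L'$ of degree one above $p$. Then $\rho=0$.
\end{lem}

\begin{proof}
For large $p$, the sum is the value of $\Ind_{L'}^{\Q}(\rho|_{G_{L'}})$ at ${\rm Fr}_p$. By Chebotarev's theorem and continuity, this induced character is $0$. Comparing a quadratic extension with $L$ itself, we obtain $\Ind_L^{\Q}(\rho\eta)=0$ for every quadratic character $\eta$ of $G_L$.

Choose an odd prime $p_0$ that splits completely in $L$ and above which the given representations are unramified. Let $a\in L$ have valuation $1$ at one prime $\fq_0$ above $p_0$ and valuation $0$ at the others, and let $\eta$ be the character of $L(\sqrt{a})/L$. There is an element $\tau$ of an inertia group above $\fq_0$ with $\eta(\tau)=-1$. For every $\theta\in G_L$, we have
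$$0=\Ind_L^{\Q}(\rho\eta)(\theta)=\sum_{\beta}(\rho\eta)(\beta^{-1}\theta\beta),$$
where the sum is over those $\beta\in G_{\Q}/G_L$ with $\beta^{-1}\theta\beta\in G_L$. Since $p_0$ splits completely, each $\beta^{-1}\tau\beta$ lies in an inertia subgroup of $G_L$ at a prime above $p_0$, and this prime is $\fq_0$ only for the trivial coset. Replacing $\theta$ by $\theta\tau$ thus changes neither the index set nor the terms, except that the term $(\rho\eta)(\theta)$ changes sign. We conclude that $\rho(\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}i)]
We begin by turning domination into a system of linear equations. Let $b=\wb_{f,W}$, let $C$ be the set of ratios $\nu_i/N_i$, and let $N$ be a common multiple of the $N_i$. By (\ref{eq_Denef}), there are polynomials $P_I$ in two variables, with integer coefficients and depending only on the numerical data, such that
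$$q^n(q-T)Z_x(f,1;T)\prod_{c\in C}(T^N-q^{Nc})^n=\sum_In_{I,1}(x)P_I(q,T).$$
Put $m_c=\min\{n,m(b,c)\}$. The polynomials $T^N-q^{Nc}$ have simple roots and no two of them have a common root. Hence $(q-T)Z_x(f,1;T)$ is dominated by $b$ if and only if the right-hand side is divisible by
$$Q(q,T)=\prod_{c\in C}(T^N-q^{Nc})^{n-m_c}.$$
Since $Q$ is monic in $T$, the remainder of $P_I$ modulo $Q$ has the form $\sum_jr_{I,j}(q)T^j$, where the $r_{I,j}$ are integer polynomials. We thus have to show that the numbers
\begin{equation}\label{eq_tj}
t_j(x)=\sum_Ir_{I,j}(q)\,n_{I,1}(x)
\end{equation}
vanish for all $j$. In the same way, for a finite family of points $x$ over the same finite field, the sum of the functions $(q-T)Z_x(f,1;T)$ is dominated by $b$ if and only if $\sum_xt_j(x)=0$ for all $j$.

Fix a prime $\ell$. Given a finite extension $L$ of $K$ and $\xi\in W(L)$, let $\rho_{j,\xi}$ be the virtual character of $G_L$ obtained from (\ref{eq_tj}) by replacing $q$ with $\Q_{\ell}(-1)$ and $n_{I,1}(x)$ with
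$$\sum_i(-1)^iH^i_c\big((E_I^{\circ}\cap\varphi^{-1}(\xi))_{\overline{L}},\Q_{\ell}\big).$$
By the trace formula, $\rho_{j,\xi}({\rm Fr}_{\fq})=t_j(\xi\ {\rm mod}\ \fq)$ for almost all primes $\fq$ of $L$. We claim that $\rho_{j,\xi}=0$.

To see this, view $X_L$ as a smooth scheme over $\Q$, with closed point $\xi$. Choose a standard neighborhood $U$ of $\xi$ such that $\wb_{f|_U}=\wb_{f,\xi}$; this polynomial divides $b$. Let $h_1,\ldots,h_l$ generate the ideal of $\xi$ in $U$. For large $p$, the complement in $U(\Z_p)$ of $\bigcup_iU_{h_i}(\Z_p)$ is the disjoint union of the residue classes of the points $\xi\ {\rm mod}\ \fq$, where $\fq$ runs over the primes of $L$ of degree one above $p$. We apply Proposition~\ref{prop_standard} to $U$ and to all intersections of the $U_{h_i}$. By inclusion-exclusion,
$$\sum_{\fq}(p-T)Z_{\xi\,{\rm mod}\,\fq}(f,1;T)$$
is dominated by $b$ for all $p$ in a set of density one. Hence $\sum_{\fq}\rho_{j,\xi}({\rm Fr}_{\fq})=0$ for all large $p$ in this set. The same argument applies to every finite extension of $L$, so the claim follows from Lemma~\ref{lem_Galois}.

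It remains to obtain a uniform bound on $p$. After inverting $\ell$, the direct images with compact support of $\Q_{\ell}$ under the maps $E_I^{\circ}\to X$ are constructible on the integral model and commute with base change \cite{Del}. After inverting finitely many more primes, we can thus partition the model of $W$ into finitely many locally closed subschemes, smooth over $\Z$, on each of which all these sheaves are lisse. Let $x$ be a point of such a stratum with values in a finite field $k$. Choose a number field and a prime of it with residue field $k$. By smoothness, $x$ lifts to a point of the stratum over the henselization of the corresponding local ring. It therefore lifts to a point $\xi$ over the local ring of some number field $L$ at a prime $\fq$ with residue field $k$. Since the sheaves are lisse on the stratum, we have
$$t_j(x)=\rho_{j,\xi}({\rm Fr}_{\fq})=0$$
for all $j$, as required.
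\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_ideal}]
We may assume that $\fa$ is generated by $f_1,\ldots,f_r$, and we put $g=\sum_if_iy_i$ on $X\times\A^r$. By \cite[Theorem~1.1]{Mus}, we have $\wb_{g|_{U\times\A^r}}=b_{\fa|_U}$ for every open subset $U\subseteq X$. Hence $\wb_{g,W\times\A^r}$ divides $b_{\fa,W}$. At a point of $B_x$ where $\fa$ has order $j$, the value of $g$ is uniformly distributed in $\pi^j\cO$ as $y$ varies in $\cO^r$. As in \cite[Theorem~1.4]{Mus}, this gives
$$\sum_{y\in k^r}(q-T)Z_{(x,y)}(g,1;T)=(q-1)\int_{B_x}T^{\ord\fa}d\mu.$$
We conclude by applying Theorem~\ref{thm_main}i) to $g$ and $W\times\A^r$.
\end{proof}

\section{Twisting by a character}

We now construct the auxiliary polynomial. It is of loop type in the classification of \cite{KS}, and the point is the choice of the exponents. This result does not depend on (H).

\begin{prop}\label{prop_kernel}
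Let $N$ and $B$ be positive integers and let $e\geq 2$ be a divisor of $N$. There is a polynomial $g\in\Z[y_1,\ldots,y_r]$ with an isolated singularity at $0$, weighted homogeneous of degree $d$ with positive integer weights $w_1,\ldots,w_r$, such that the following hold, with $\sigma=\sum_iw_i/d$:
\begin{enumerate}
\item[a)] We have $\gcd(d,N)=e$.
\item[b)] If $\wb_g(-\sigma-\delta)=0$, where $\delta\in\frac{1}{N}\Z$ and $\delta\leq B$, then $\delta=0$.
\item[c)] If $F$ is a $p$-adic field with $p\nmid d$ and $\chi$ is a character of $\cO^{\times}$ of order $e$, then
$$Z_0(g,\chi;T)=\kappa\sum_{j>0,\ d\mid j}q^{-\sigma j}T^j\quad\text{for some}\quad\kappa\neq 0.$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose an odd integer $r>NB$ that is prime to $N$, and an integer $a>4NB$ with $a\equiv -1\pmod N$. The positive integer
$$w=1-a+a^2-\cdots+a^{r-1}$$
is congruent to $r$ modulo $N$, hence it is prime to $N$. We put $a_1=\cdots=a_{r-1}=a$, and we choose $a_r\geq a$ with $a_r\equiv e-1\pmod N$ and $a_r\equiv 0\pmod w$. Reading the indices modulo $r$, let
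$$g=\sum_{i=1}^rm_i,\qquad m_i=y_i^{a_i}y_{i+1},\qquad d=a^{r-1}a_r+1.$$
We have $d\equiv e\pmod N$, which gives a). We also have $d\equiv 1\pmod w$, so that $\gcd(d,w)=1$.

Let $R_i\in\Z^r$ be the exponent vector of $m_i$ and let $A$ be the matrix with rows $R_i$. Since $r$ is odd, $\det(A)=d$. We define the weights by $a_iw_i+w_{i+1}=d$ for all $i$. Eliminating $w_1,\ldots,w_{r-1}$ gives $w_r=w$, and it follows that all $w_i$ are integers. Since $0<w<d$, the relation $w_i=(d-w_{i+1})/a_i$ shows, by descending induction, that $0<w_i<d$ for all $i$. The same relation then gives $w_i<d/2$ for all $i$, and hence
\begin{equation}\label{eq_weights}
w_i>\frac{d}{2a_i}\quad\text{for all}\quad i.
\end{equation}
The lattice generated by the $R_i$ is contained in $\{\gamma\in\Z^r\mid\sum_i\gamma_iw_i\in d\Z\}$. Both lattices have index $d$ in $\Z^r$, the second one because $w_r$ is prime to $d$. They are therefore equal.

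We have $y_l\partial_lg=\sum_iA_{il}m_i$, hence every $m_i$ lies in the Jacobian ideal $J$ of $g$. If $y_i\neq 0$ at a critical point of $g$, then $m_i=0$ gives $y_{i+1}=0$, and so $\partial_{i+1}g=y_i^{a_i}\neq 0$, a contradiction. Thus the origin is the only critical point.

In order to prove b), it is enough to show that if $y^{\gamma}$ is a monomial of degree $\delta d$, with $\delta\in\frac{1}{N}\Z$ and $0<\delta\leq B$, then $y^{\gamma}\in J$. By the equality of the two lattices, we can write $N\gamma=\sum_it_iR_i$ with $t_i\in\Z$. This gives
$$N\gamma_i=a_it_i+t_{i-1}\quad\text{for all }i,\qquad\text{and}\qquad\sum_it_i=N\delta\leq NB.$$
Since $\gamma_iw_i\leq Bd$, it follows from (\ref{eq_weights}) that $0\leq\gamma_i\leq 2Ba_i$. Hence $|t_i|\leq 2NB+|t_{i-1}|/2$, so that $\max_i|t_i|\leq 4NB<a$. The inequalities $a_it_i+t_{i-1}\geq 0$ now force $t_i\geq 0$ for all $i$. As $r>NB$, some $t_i$ is zero. Going around the loop with the congruences $t_{i-1}\equiv -a_it_i\pmod N$, we see that every $t_i$ is divisible by $N$. Therefore $y^{\gamma}=\prod_im_i^{t_i/N}$. This product is not empty, since $\delta>0$, hence it lies in $J$.

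We next prove c). Since $p\nmid e$, the character $\chi$ comes from $k^{\times}$, and we set $\chi(0)=0$. Up to a set of measure zero, $(\pi\cO)^r$ is the disjoint union of the sets $\prod_i\pi^{v_i}\cO^{\times}$, with $v\in\Z_{>0}^r$. Fix $v$, let $j=\min_iR_i\cdot v$, and let $I$ be the set of those $i$ for which the minimum is attained. We can write
$$g(\pi^{v_1}y_1,\ldots,\pi^{v_r}y_r)=\pi^jg_v(y),$$
where $g_v$ has reduction $g_I=\sum_{i\in I}m_i$. Since $A$ is invertible modulo $p$, the polynomial $g_I$ has no critical points in $(k^{\times})^r$. On a residue class where $g_I$ vanishes, $g_v$ is thus uniformly distributed in $\pi\cO$, and such a class contributes $0$ because $\chi\neq 1$. The contribution of $v$ to $Z_0(g,\chi;T)$ is therefore
$$q^{-r-\sum_iv_i}\,T^j\sum_{y\in(k^{\times})^r}\chi\big(g_I(y)\big).$$

Suppose that some index $i_0$ does not lie in $I$. Starting from $u_{i_0+1}=0$ and putting successively $u_{i+1}=1-a_iu_i$, we find $u\in\Z^r$ with $R_i\cdot u=1$ for all $i\neq i_0$. For $\lambda\in k^{\times}$, the substitution $y_i\mapsto\lambda^{u_i}y_i$ multiplies the above sum by $\chi(\lambda)$, hence the sum vanishes. On the other hand, $I=\{1,\ldots,r\}$ if and only if $v_i=jw_i/d$ for all $i$. This vector is integral precisely when $d\mid j$, and then $\sum_iv_i=\sigma j$. We obtain the formula in c), with
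$$\kappa=q^{-r}\sum_{y\in(k^{\times})^r}\chi\big(g(y)\big).$$

We evaluate this sum by the classical method of Gauss sums. Let $\psi_0$ be a nontrivial additive character of $k$ and put $\Gamma(\rho)=\sum_{z\in k^{\times}}\rho(z)\psi_0(z)$, which is nonzero for every character $\rho$ of $k^{\times}$. The number of $y\in(k^{\times})^r$ with $m_i(y)=z_i$ for all $i$ is $\sum_{\rho}\prod_i\rho_i(z_i)$, where $\rho=(\rho_1,\ldots,\rho_r)$ runs over the tuples of characters with $\rho_i^{a_i}\rho_{i-1}=1$ for all $i$. Using the identity $\Gamma(\chi^{-1})\chi(z)=\sum_{u\in k^{\times}}\chi^{-1}(u)\psi_0(uz)$, we get
$$q^r\kappa=\frac{q-1}{\Gamma(\chi^{-1})}\sum_{\rho}\prod_{i=1}^r\Gamma(\rho_i),$$
where the sum is now restricted to the tuples with $\rho_1\cdots\rho_r=\chi^{-1}$. If $\eta=\rho_{r-1}$, then the conditions $\rho_i^{a_i}\rho_{i-1}=1$ say that $\rho_{r-1-l}=\eta^{(-a)^l}$ for $0\leq l\leq r-1$ and that $\eta^d=1$. In this case $\rho_1\cdots\rho_r=\eta^w$. Since $\chi^d=1$ and $\gcd(w,d)=1$, there is exactly one $\eta$ with $\eta^d=1$ and $\eta^w=\chi^{-1}$. The sum thus consists of a single term, and $\kappa\neq 0$.
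\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}ii)]
Let $C$ be again the set of ratios $\nu_i/N_i$, and let $B\geq\max C$ be an integer. Let $N$ be a common multiple of the $N_i$ and of the denominators of the roots of $\wb_{f,W}$. By (\ref{eq_Denef}), we have $Z_x(f,\chi;T)=0$ unless the order $e$ of $\chi$ divides $N$. We may therefore fix a divisor $e\geq 2$ of $N$ and consider only characters of order $e$. For $p\nmid N$, these are trivial on $1+\pi\cO$.

It follows from (\ref{eq_Denef}) that for $j\gg 0$, the coefficients of $Z_x(f,\chi;T)$ are given by
$$M_j(f,\chi)=\sum_{c\in C}H_c(j)q^{-cj},$$
where each $H_c$ is a quasi-polynomial of period $N$. Since only powers of $T^e$ occur in (\ref{eq_Denef}), we have $H_c(j)=0$ if $e\nmid j$. With the convention $\deg 0=-1$, the largest order of a pole on the circle $|T|=q^c$ is $\deg H_c+1$. We thus need to show that
\begin{equation}\label{eq_goal}
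\deg H_c+1\leq m(\wb_{f,W},c)\quad\text{for all}\quad c\in C.
\end{equation}

Let $g$ be given by Proposition~\ref{prop_kernel}, and let $z$ be the coordinate on ${\mathbf G}_m$. We apply part i) of the theorem to
$$h=f+zg\quad\text{on}\quad X\times{\mathbf G}_m\times\A^r,\qquad W'=W\times{\mathbf G}_m\times\{0\}.$$
Note that $h$ and $W'$ do not depend on $F$, $x$, or the character of order $e$. In view of (\ref{eq_untwisted}), for $p$ large enough the series with coefficients
$$A_j=\sum_{\zeta\in k^{\times}}\chi(\zeta)\,S_{B_{(x,\zeta,0)}}(h,1;j)$$
is dominated by $\wb_{h,W'}$. The sum over $\zeta$ and the integral over its residue class combine into an integral over $z\in\cO^{\times}$. Making the change of variable $z'=uz$, we obtain
$$A_j=(1-q^{-1})\,S_{B_x}(f,\chi;j)\,S_{B_0}(g,\chi^{-1};j).$$
By (\ref{eq_twisted}) and Proposition~\ref{prop_kernel}c), we have $A_j=0$ if $d\nmid j$, while for large $j$ divisible by $d$ we have
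$$A_j=\kappa'\sum_{c\in C}H_c(j)q^{-(c+\sigma)j},$$
with a constant $\kappa'\neq 0$. Since $\gcd(d,N)=e$, every class modulo $N$ that consists of multiples of $e$ contains infinitely many multiples of $d$. Restricting $H_c$ to the multiples of $d$ therefore does not change its degree, and we conclude that
$$\deg H_c+1\leq m(\wb_{h,W'},c+\sigma).$$

Since $g$ is weighted homogeneous, the analytic change of coordinates $y_i'=z^{w_i/d}y_i$ transforms $h$ into $f+g(y')$ near every complex point of $W'$. By (\ref{eq_TS}), we have
$$m(\wb_{h,W'},c+\sigma)=\max\big\{m(\wb_{f,W},c-\delta)\mid\wb_g(-\sigma-\delta)=0\big\}.$$
If $m(\wb_{f,W},c-\delta)>0$, then $c-\delta$ is a positive element of $\frac{1}{N}\Z$. Hence $\delta\in\frac{1}{N}\Z$ and $\delta\leq B$, and Proposition~\ref{prop_kernel}b) gives $\delta=0$. This proves (\ref{eq_goal}), and with it the theorem.
\end{proof}

\section{An application to the topological zeta function}

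For a complex variety $V$, we denote by $E(V)\in\Z[u,v]$ its Hodge-Deligne polynomial. It satisfies $E(\A^1)=uv$, and its value at $u=v=1$ is $\chi_{\rm top}(V)$. We use the following theorem of Katz \cite{Kat}: if $V$ and $V'$ are separated schemes of finite type over a finitely generated subring $R\subseteq\C$, and if they have the same number of $k$-points for every homomorphism from $R$ to a finite field $k$, then $E(V_{\C})=E(V'_{\C})$.

\begin{proof}[Proof of Theorem~\ref{thm_top}]
After shrinking the ambient variety $X$ around $x$, we may assume that it is affine and that $b_{f,x}(s)f^s=Pf^{s+1}$ for some $P\in\Gamma(X,{\mathcal D}_X)[s]$. Choose a smooth, finitely generated $\Q$-subalgebra $R\subseteq\C$ over which $X$, $f$, $x$, $P$, and the log resolution $\varphi$ are defined. After localizing $R$, we may assume that the model ${\mathcal X}$ of $X$ is irreducible and smooth over $R$, that the model of $Y$ is smooth over $R$, and that the $E_i$ have relative simple normal crossings.

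We regard ${\mathcal X}$ as a smooth variety over $\Q$, with the log resolution induced by $\varphi$, and we let $W\simeq\Spec R$ be the section defined by $x$. The functional equation holds on ${\mathcal X}$, hence $\wb_{f,W}$ divides $\wb_{f,x}$. By Theorem~\ref{thm_main}i), the numbers $t_j$ in (\ref{eq_tj}), formed with $b=\wb_{f,x}$, vanish at all points of the model of $W$ over finite fields of large characteristic. Separating the positive and negative coefficients of the $r_{I,j}$, we can write $t_j$ as the difference of the point counts of two schemes over this model. Katz's theorem then gives
$$\sum_Ir_{I,j}(uv)\,E\big(E_I^{\circ}\cap\varphi^{-1}(x)\big)=0\quad\text{for all}\quad j.$$
Consider the Hodge zeta function, normalized as
$$Z_{\rm Hod}(T)=\sum_IE\big(E_I^{\circ}\cap\varphi^{-1}(x)\big)\prod_{i\in I}\frac{(uv-1)T^{N_i}}{(uv)^{\nu_i}-T^{N_i}}.$$
By the definition of the $r_{I,j}$, the above equations say that
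\begin{equation}\label{eq_Hodge}
(uv-T)\prod_{c\in C}\big(T^N-(uv)^{Nc}\big)^{m_c}\cdot Z_{\rm Hod}(T)\in\Z[u,v,T],
\end{equation}
where $m_c\leq m(\wb_{f,x},c)$.

We now put $u=v=\exp(t/2)$ and $T=\exp(-ts)$, and expand in powers of $t$. Every element of $\Z[u,v,T]$ becomes a power series with coefficients in $\Q[s]$, while $Z_{\rm Hod}$ becomes $Z_{{\rm top},x}(f;s)+O(t)$. The coefficient of $t^{1+\sum_cm_c}$ in (\ref{eq_Hodge}) is a nonzero constant times
$$(s+1)\prod_{c\in C}(s+c)^{m_c}\cdot Z_{{\rm top},x}(f;s),$$
which is therefore a polynomial. Since $(s+1)\prod_c(s+c)^{m_c}$ divides $b_{f,x}(s)$, the theorem follows.
\end{proof}

\begin{rmk}
Formula (\ref{eq_Hodge}) is the local conjecture, with multiplicities, for the Hodge zeta function, so this too follows from (H). Our arguments only involve point counts and their cohomological consequences, and they do not give the conjecture for the motivic zeta function \cite{DL2} in the Grothendieck ring. They also do not treat small primes, or test functions that are not constant on residue classes.
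\end{rmk}

\begin{rmk}
All the implications remain true if multiplicities are ignored both in (H) and in the conclusions, that is, if one only asks that the real parts of the poles be roots. The proofs are unchanged once $m(b,c)$ is redefined to be $\infty$ when $b(-c)=0$, and $0$ otherwise. Theorem~\ref{thm_top} then asserts that every pole of $Z_{{\rm top},x}(f;s)$ is a root of $b_{f,x}(s)$.
\end{rmk}

\begin{thebibliography}{BMS}

\bibitem[BMS]{BMS} N.~Budur, M.~Musta\c{t}\u{a}, and M.~Saito, \emph{Bernstein-Sato polynomials of arbitrary varieties}, Compos. Math. \textbf{142} (2006), 779--797.

\bibitem[BSZ]{BSZ} N.~Budur, Q.~Shi, and H.~Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem[DY]{DY} D.~Davis and R.~Yang, \emph{Multivariate V-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem[Del]{Del} P.~Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math., vol.~569, Springer, 1977.

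\bibitem[Den]{Den} J.~Denef, \emph{Report on Igusa's local zeta function}, S\'eminaire Bourbaki, Exp.~741, Ast\'erisque \textbf{201--203} (1991), 359--386.

\bibitem[DL1]{DL1} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[DL2]{DL2} J.~Denef and F.~Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem[Est]{Est} A.~Esterov, \emph{The monodromy conjecture for high order poles, and norms of residue antiderivatives}, arXiv:2610.22111.

\bibitem[Igu]{Igu} J.~Igusa, \emph{An introduction to the theory of local zeta functions}, AMS/IP Stud. Adv. Math., vol.~14, Amer. Math. Soc., 2000.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems. Rationality of roots of $B$-functions}, Invent. Math. \textbf{38} (1976/77), 33--53.

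\bibitem[Kat]{Kat} N.~M.~Katz, \emph{E-polynomials, zeta-equivalence, and polynomial-count varieties}, appendix to T.~Hausel and F.~Rodriguez-Villegas, \emph{Mixed Hodge polynomials of character varieties}, Invent. Math. \textbf{174} (2008), 555--624.

\bibitem[KS]{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992), 137--147.

\bibitem[Loe]{Loe} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem[MN]{MN} Z.~Mebkhout and L.~Narv\'aez-Macarro, \emph{La th\'eorie du polyn\^ome de Bernstein-Sato pour les alg\`ebres de Tate et de Dwork-Monsky-Washnitzer}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 227--256.

\bibitem[Mus]{Mus} M.~Musta\c{t}\u{a}, \emph{Bernstein-Sato polynomials for general ideals vs. principal ideals}, Proc. Amer. Math. Soc. \textbf{150} (2022), 3655--3662.

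\bibitem[Sai]{Sai} M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[Ste]{Ste} J.~Stevens, \emph{Conjectures on stably Newton degenerate singularities}, Arnold Math. J. \textbf{7} (2021), 441--465.

\bibitem[Vey]{Vey} W.~Veys, \emph{Introduction to the monodromy conjecture}, arXiv:2403.03343.

\bibitem[Wu]{Wu} L.~Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\bibitem[Yan]{Yan} T.~Yano, \emph{On the theory of $b$-functions}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 111--202.

\end{thebibliography}
\end{document}
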